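# How Much Does a Spectrum Cost? Tight Bounds for Linear-Time–Branching-Time Spectroscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectroscopy compares processes by listing the minimal prices of the Hennessy–Milner formulas that tell them apart. Bisping, Jansen, and Nestmann compute these prices, with a witness for each, through a game of superexponential size. We solve their problem on $n$-state systems in time $8^n$ times a polynomial, also without their ban on double negations and negated conjunctions. We prove, with no complexity assumption, that the base 8 is optimal. For the prices of Bisping's later energy game, the optimal base is 8 without witnesses and 16 with them.

## 1. Introduction

Suppose two models behave differently, and you want every cheapest explanation of the difference. How long can the answer be, and how long must you wait for it?

**Example 1.1.** The processes $\mathsf{a.(l+r.r)}$ and $\mathsf{a.l+a.r}$ are told apart by the trace formula $\langle\mathsf a\rangle\langle\mathsf r\rangle\langle\mathsf r\rangle\mathsf T$. They are also told apart by $\langle\mathsf a\rangle\bigwedge\{\langle\mathsf l\rangle\mathsf T,\langle\mathsf r\rangle\mathsf T\}$, which saves one level of modal depth and pays with a conjunction. No formula has both advantages, since the processes have the same traces of length at most two.

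Bisping, Jansen, and Nestmann [BJN22] record such trade-offs in six-dimensional *prices*, which refine van Glabbeek's spectrum of equivalences [Gla01]. Their main theorem says that their algorithm matches every distinguishing formula, apart from those with double negations or negated conjunctions, by one that is at most as expensive. The size of the underlying game grows like a Bell number.

Bisping [Bis23] later changed the prices so that an energy game applies. With the solver of Lemke and Bisping [LB25], this gives time $2^{O(n)}$ for the changed problem. We determine the optimal base for both problems.

### Contributions

- We solve the *cheapest distinction problem of [BJN22] in time $O^*(8^n)$*, with or without the restriction on formulas (Subsections 3.1–3.3). The key step shows that two deep branches per conjunction leave only $O^*(1.25^n)$ trade-offs between modal depth and conjunction depth.
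- We compute *all minimal prices of [Bis23] in time $O^*(8^n)$*, and their witnesses in time $O^*(16^n)$ (Subsection 3.4).
- We give *one family of systems that matches all three bounds* and fixes the worst-case number of minimal prices (Section 4).
- We show that *already one fixed budget of [BJN22] is EXPTIME-complete*, so the difficulty is not only a matter of output size (Section 5).

Section 2 provides the definitions and states the main theorem. Section 6 discusses earlier work, and Section 7 names the case that remains open.

## 2. Preliminaries: Formulas, Prices, and Attacks

### 2.1. Transition Systems and Formulas

We fix a finite labeled transition system $(\mathcal P,\Sigma,\to)$ with $n=|\mathcal P|$ states. For $Q\subseteq\mathcal P$, let $Qa$ be the set of $a$-successors of states in $Q$. The notation $O^*$ hides a polynomial in the size of the system. Running times refer to a random-access machine.

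Formulas are finite. They are built from *observations* $\langle a\rangle\varphi$, *conjunctions* $\bigwedge\{\varphi_1,\dots,\varphi_r\}$ and *negations* $\neg\varphi$, with the usual semantics. The empty conjunction is $\mathsf T$. A formula *distinguishes* $p$ from $Q$ if it is true at $p$ and false at every state of $Q$.

A conjunct is *negative* if it is a negation, and *positive* otherwise. A positive conjunct is *flat* if it has the form $\langle a\rangle\mathsf T$, and *deep* otherwise.

### 2.2. Two Ways of Pricing Formulas

**Definition 2.1 (Measures).** We measure a formula as follows, where empty maxima are 0.

| Measure | Meaning |
|---|---|
| $d$ | modal depth |
| $c$ | nesting depth of nonempty conjunctions |
| $\nu$ | nesting depth of negations |
| $z$ | largest modal depth of a negated subformula |
| $b$ | largest number of positive conjuncts in one conjunction |
| $k$ | largest number of deep positive conjuncts in one conjunction |
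| $x$ | largest modal depth of a positive conjunct |
| $y$ | maximum, over conjunctions, of the second largest modal depth of a positive conjunct |

**Definition 2.2 (Prices).**

- The *counting price* [BJN22] is $(d,c,k,b,\nu,z)$. It applies to formulas in which no conjunction is a conjunct of another. A negation at the root or directly below an observation is charged as a one-element conjunction, and we always write that conjunction out. The *restricted variant* forbids subformulas $\neg\neg\varphi$ and $\neg\bigwedge\Phi$. The *unrestricted variant* allows them.
- The *depth price* [Bis23] is $(d,c,x,y,z,\nu)$. It applies to formulas in which negations occur only as conjuncts. Conjunctions may be nested. (In [Bis23] the second coordinate is $c+1$, because $\mathsf T$ counts as a conjunction. This shift is immaterial.)

Prices are ordered componentwise.

### 2.3. The Cheapest Distinction Problem

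**Problem 2.3** ([BJN22, Subsection 3.1]). Given $p$ and $Q$, find all minimal prices of formulas that distinguish $p$ from $Q$, and a witness formula for each.

Witnesses are returned in one *formula graph*, an acyclic graph in which subformulas may be shared, also between different witnesses. Lower bounds for this format also hold when less sharing is allowed.

**Theorem 2.4 (Main theorem).** *The following worst-case bounds hold. The first row applies to both variants of the counting price.*

| Pricing | Number of minimal prices | Time for prices and witnesses | Time for prices alone |
|---|---|---|---|
| counting | $\Omega(4^n)$, $O^*(4^n)$ | $\Omega(8^n)$, $O^*(8^n)$ | $\Omega(4^n)$, $O^*(8^n)$ |
| depth | $\Omega(8^n)$, $O^*(8^n)$ | $\Omega(16^n)$, $O^*(16^n)$ | $\Omega(8^n)$, $O^*(8^n)$ |

*The algorithms are deterministic. The lower bounds are bounds on the size of the output. They hold for singleton $Q$ and systems with $O(n^2)$ transitions.*

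The upper bounds are Theorems 3.6 and 3.7. The lower bounds are Theorem 4.3.

### 2.4. Attacks

We label formulas with positions of the spectroscopy game of [BJN22].

**Definition 2.5 (Attack).** An *attack* is a formula whose syntax tree is labeled with positions $(p,Q)$ according to these rules.

- If $\langle a\rangle\varphi$ has label $(p,Q)$, then $\varphi$ has a label $(p',Qa)$ with $p\xrightarrow{a}p'$.
- If a conjunction has label $(p,Q)$, its conjuncts have labels $(p,Q_i)$, where the $Q_i$ partition $Q$ into nonempty blocks.
- A negation $\neg\varphi$ has a label of the form $(p,\{q\})$, and then $\varphi$ has label $(q,\{p\})$.

In attacks, conjuncts may be repeated and are counted with multiplicity. Removing repetitions never raises a price.

For counting prices, a formula is *plain* if it is generated from $\varphi$ by
$$\varphi::=\omega\mid\textstyle\bigwedge\{\psi,\dots,\psi\},\qquad \omega::=\langle a\rangle\varphi,\qquad \psi::=\omega\mid\neg\omega\mid\neg\neg\omega .$$
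In the restricted variant we omit $\neg\neg\omega$, so all formulas of that variant are plain. Plain formulas satisfy $c\le d$, since each nonempty conjunction on a branch is followed by an observation before the next conjunction.

**Lemma 2.6.** *An attack with root label $(p,Q)$ distinguishes $p$ from $Q$. Conversely, every formula distinguishing $p$ from $Q$ can be turned into such an attack without raising its price. Observations remain observations, and for counting prices the attack can be chosen plain.*

*Proof.* The first claim is a structural induction.

For the converse, label the formula from the top. At a conjunction, assign each state of the current set to a conjunct that is false there. Drop the unused conjuncts, and make one copy of a negative conjunct for each state assigned to it. No measure increases.

To obtain a plain attack, descend from a negative conjunct through negations and conjunctions. All sets on the way are singletons, so the path does not branch and reaches an observation $\omega$. Suppose it passes $j\ge1$ negations. Replace the conjunct by $\neg\omega$ if $j$ is odd and by $\neg\neg\omega$ if $j$ is even. The labels still fit, and the price does not rise. Repeat inside $\omega$. ∎

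Put $H=n2^n$ and $K=3n^3$.

**Lemma 2.7 (Size of minimal prices).**

1. *Minimal counting prices satisfy $d,c,z\le H$, $k\le b\le n$ and $\nu\le2n^2$.*
2. *Minimal depth prices satisfy $d,c,x,y,z\le H$, $\nu\le n^2$ and $\min(c,y)\le K$.*

*Proof.* (1) Take a plain attack of the given price with the fewest nodes. If two observations on a branch had the same label, we could replace the upper one by the lower one without raising the price. So their labels differ, and $c,z\le d\le H$.

Observations directly below a negation have labels $(p,\{q\})$. A branch contains at most $n^2$ of these, so $\nu\le2n^2$. Finally, $b\le n$ because blocks are nonempty.

(2) For depth prices, the same replacement works for any two nodes that are not negations. This gives all bounds but the last.

Let $e$ be a minimal depth price. Call an attack *split* if every observation has a label $(p,\{q\})$. We can make a witness of $e$ split without raising $d$, $z$ or $\nu$. While labeling it from the top, replace each observation by a conjunction with one copy of it for each state of the current set.

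Among the split attacks whose $z$ and $\nu$ do not exceed those of $e$, take one with the fewest nodes. The replacement argument preserves being split, so the non-negation nodes on a branch have distinct labels. At most $n^2$ of these nodes have singleton sets. The others are conjunctions, and along a consecutive run of them the sets strictly shrink. So a branch has at most $n^2+(n^2+1)n\le K$ non-negation nodes, and this attack has $d,c,x,y\le K$.

If $e$ had $c,y>K$, it would also have $d\ge x\ge y>K$. The split attack would then be strictly cheaper than $e$, a contradiction. ∎

## 3. An Algorithm to Find All Cheapest Formulas

We fix bounds on five measures and minimize modal depth at all positions at once.

### 3.1. Tables for Counting Prices

**Definition 3.1 (Layers).** Fix $k\le b\le n$ and $z\in\mathbb N\cup\{\infty\}$. Let $O_{c,\nu}(p,Q)$ be the least modal depth of a plain observation that distinguishes $p$ from $Q$ and whose measures are bounded by $c,k,b,\nu,z$. Define $C_{c,\nu}(p,Q)$ in the same way for plain conjunctions, including $\mathsf T$.

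A value is $\infty$ if there is no such formula or if $\nu<0$. A *layer* consists of these values for all $(p,Q)$ and one choice of $c,k,b,\nu,z$.

Both values are monotone in $Q$.

**Lemma 3.2.** *Given the layers for $c-1$, a layer for $c$ can be computed in time $O^*(2^n)$ if $k\le1$, and in time $O^*(3^n)$ otherwise. Formulas realizing its finite values add $O^*(2^n)$ nodes to the formula graph.*

*Proof.* The value $C_{0,\nu}(p,Q)$ is $0$ for $Q=\emptyset$ and $\infty$ otherwise. Now let $c\ge1$ and fix $p$. We add the conjuncts in three groups.

*Negative conjuncts.* Let $N(q)$ be the smaller of
$$O_{c-1,\nu-1}(q,\{p\})\qquad\text{and}\qquad O_{c-1,\nu-2}(p,\{q\}),$$
where a value above $z$ counts as $\infty$. In the restricted variant, use only the first. Then $N(q)$ is the least depth of an admissible negative conjunct that is true at $p$ and false at $q$. The number of negative conjuncts is not charged. So with negative conjuncts alone, the least depth for $Q$ is
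$$E_0(Q)=\max_{q\in Q}N(q).$$

*Arbitrary positive conjuncts.* With up to $i$ additional observations as conjuncts, the least depth is $E_i(Q)$, where
$$E_{i+1}(Q)=\min\Big\{E_i(Q),\ \min_{R\subseteq Q}\max\{O_{c-1,\nu}(p,R),\,E_i(Q\setminus R)\}\Big\}.\tag{1}$$
Evaluating (1) for all $Q$ takes time $O^*(3^n)$.

For $i=0$, at most $n+1$ sets $R$ matter for each $Q$. Indeed, given $R$, put $\delta=E_0(Q\setminus R)$. The set $\{q\in Q:N(q)>\delta\}$ is contained in $R$ and is at least as good a choice. Moreover, $\delta$ is $0$ or a value of $N$. Thus $E_1$ takes time $O^*(2^n)$.

*Flat conjuncts.* Let $\mathcal P_a$ be the set of states that enable $a$. With up to $j$ further flat conjuncts, the least depth is $F_{i,j}(Q)$, where $F_{i,0}=E_i$ and
$$F_{i,j+1}(Q)=\min\Big\{F_{i,j}(Q),\ \min_{a:\,p\in\mathcal P_a}\max\{1,F_{i,j}(Q\cap\mathcal P_a)\}\Big\}.$$
An admissible conjunction has some number $i\le k$ of deep conjuncts and at most $b-i$ flat ones. Conversely, every conjunction counted by $F_{i,b-i}$ with $i\le k$ is admissible. Hence
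$$C_{c,\nu}(p,Q)=\min_{i\le k}F_{i,b-i}(Q).$$

For every $c\ge0$, the observations satisfy
$$O_{c,\nu}(p,Q)=1+\min_{p\xrightarrow{a}p'}\min\{O_{c,\nu}(p',Qa),\,C_{c,\nu}(p',Qa)\}.$$
This is a shortest-path problem with terminal costs $C_{c,\nu}$ on a graph of size $O^*(2^n)$. Dijkstra's algorithm solves it.

Recording the minimizing choices gives a formula for each finite entry. Its top operators point to formulas that have already been stored. ∎

Lemma 2.7 leaves $O^*(4^n)$ relevant layers, because only $c$ and $z$ have exponential range. This gives time $O^*(8^n)$ for $k\le1$, but $O^*(12^n)$ for $k\ge2$. We now show that most values of $z$ are irrelevant in the second case.

### 3.2. Two Deep Branches Leave Few Trade-Offs

We need an ordered form of the bound of Erdős, Frankl, and Füredi on cover-free families [EFF82]. The proof is their count of own subsets.

**Lemma 3.3.** *Let $S_1,\dots,S_L\subseteq\mathcal P$. Suppose no $S_j$ is contained in the union of two earlier, not necessarily distinct, sets. Then $L\le4(n+1)(5/4)^n$.*

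*Proof.* Say that $j$ *owns* $A$ if $A\subseteq S_j$ and $A$ lies in no earlier set. No set has two owners.

Let $s=|S_j|$. Whenever $S_j$ is divided into parts of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$, the index $j$ owns one of the parts. So $j$ owns at least
$$\tfrac12\tbinom{s}{\lfloor s/2\rfloor}\ge\frac{2^s}{2(n+1)}$$
sets of size at most $(s+1)/2$.

Give each set $A$ the weight $4^{-|A|}$. The sets just counted have weight at least $2^{-s-1}$ each, so every index owns weight at least $1/(4(n+1))$. The total weight of all subsets of $\mathcal P$ is $(5/4)^n$. ∎

Put $M=n(2n^2+1)\lceil4(n+1)(5/4)^n\rceil$.

**Lemma 3.4 (Compression).** *Let $2\le k\le b$, $z=\infty$ and $\nu\le2n^2$. If $O_{c,\nu}(p,Q)$ is finite, then some plain observation within the bounds $k,b,\nu$ distinguishes $p$ from $Q$ and has modal depth at most $c+M+1$.*

*Consequently, the function $c\mapsto O_{c,\nu}(p,Q)$ has at most $M+2$ finite values.*

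*Proof.* Let $Y_j(p,\nu)$ be the family of sets from which $p$ is distinguished by a plain observation of depth at most $j$ within the bounds $k,b,\nu$. Conjunction depth is not restricted here. These families grow with $j$.

Call $j\ge1$ *quiet* if, for all $p$ and $\nu\le2n^2$, every member of $Y_j(p,\nu)$ is contained in the union of two members of $Y_{j-1}(p,\nu)$.

Fix $(p,\nu)$, and choose a violating set for each $j$ at which this pair violates the condition. These sets satisfy the hypothesis of Lemma 3.3. Summing over $(p,\nu)$, at most $M$ numbers fail to be quiet. If $j_0<j_1<\cdots$ are the quiet numbers, then $j_c\le c+M+1$.

At a quiet level, a preceding observation costs no depth:
$$j\text{ quiet},\quad p\xrightarrow{a}p',\quad Qa\in Y_j(p',\nu)\quad\Longrightarrow\quad Q\in Y_j(p,\nu).\tag{2}$$
To see this, cover $Qa$ by two members of $Y_{j-1}(p',\nu)$, with observations $\omega_1$ and $\omega_2$. Then $\langle a\rangle\bigwedge\{\omega_1,\omega_2\}$ distinguishes $p$ from $Q$ and has depth at most $j$. It respects the bounds because $k,b\ge2$.

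We claim that if a plain attack $\langle a\rangle\varphi$ with label $(p,Q)$ is within the bounds $c,k,b,\nu$, then $Q\in Y_{j_c}(p,\nu)$. We use structural induction.

- **Case $\varphi=\mathsf T$.** Then $Q\in Y_1(p,\nu)$.
- **Case $\varphi$ is an observation.** Apply the induction hypothesis to $\varphi$, and then (2).
- **Case $\varphi$ is a nonempty conjunction.** Each conjunct is $\omega$, $\neg\omega$ or $\neg\neg\omega$, where $\omega$ has conjunction depth at most $c-1$. Leave the flat conjuncts unchanged. In the others, use the induction hypothesis with $\nu$, $\nu-1$ or $\nu-2$, respectively, to replace $\omega$ by an observation of depth at most $j_{c-1}$ for the same label. The resulting formula respects $k,b,\nu$ and has depth at most $j_{c-1}+1\le j_c$.

With Lemma 2.6, this proves the first statement.

For the second, let $c_0$ be least such that $O_{c_0,\nu}(p,Q)$ is finite. An observation of least depth within $k,b,\nu$ has depth at most $c_0+M+1$. It is plain, so its conjunction depth obeys the same bound. The function is therefore constant from $c_0+M+1$ on. ∎

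For $k\ge2$, let $Z_{k,b}$ consist of $0$ and all finite values $O_{c,\nu}(p,\{q\})$ for $z=\infty$, $c\le H$, $\nu\le2n^2$ and $p,q\in\mathcal P$. By Lemma 3.4, $|Z_{k,b}|=O^*(1.25^n)$.

**Lemma 3.5.** *A minimal counting price $(d,c,k,b,\nu,z)$ with $k\ge2$ has $z\in Z_{k,b}$.*

*Proof.* Take a plain attack of this price. Each outermost negative conjunct is $\neg\omega$ or $\neg\neg\omega$, where $\omega$ has a label $(p',\{q'\})$. Replace $\omega$ by an observation realizing $O_{c(\omega),\nu(\omega)}(p',\{q'\})$ in the layer with bounds $k,b$ and $z=\infty$.

The depth of $\omega$ does not increase, and neither does the price of the whole formula. The new negated depth is the largest depth of a replacement, or $0$ if there is none. It thus lies in $Z_{k,b}$, and by minimality it equals $z$. ∎

### 3.3. Correctness and Running Time

**Algorithm.** On input $(p,Q)$:

1. For all $k\le b\le n$, determine $Z_{k,b}$. For $k\le1$, set $Z_{k,b}=\{0,\dots,H\}$. For $k\ge2$, obtain it from the layers with $z=\infty$.
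2. For all $k\le b\le n$ and $z\in Z_{k,b}$, compute the layers with $c\le H$ and $\nu\le2n^2$, in order of increasing $c$.
3. For each of these layers, let $d=\min\{O_{c,\nu}(p,Q),C_{c,\nu}(p,Q)\}$. If $d$ is finite, record the *candidate* $(d,c,k,b,\nu,z)$.
4. Return the minimal candidates with their stored formulas.

**Theorem 3.6.** *In both variants of the counting price, the algorithm solves Problem 2.3 in time $O^*(8^n)$. There are $O^*(4^n)$ minimal prices.*

*Proof.* Each candidate is an upper bound on the price of its stored distinguishing formula. Conversely, let $e$ be a minimal price. By Lemmas 2.7 and 3.5, the layer given by the last five coordinates of $e$ is computed. By Lemma 2.6, its candidate is at most $e$, and hence equals $e$. So the minimal candidates are exactly the minimal prices, and their stored formulas have these prices.

Step 1 takes time $O^*(2^n\cdot3^n)$. In Step 2, the layers with $k\le1$ take time $O^*(4^n\cdot2^n)$. Those with $k\ge2$ take time
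$$O^*(1.25^n\cdot2^n\cdot3^n)=O^*(7.5^n).$$
There are $O^*(4^n)$ candidates. The minimal elements among $L$ vectors of fixed dimension can be found in time $L(\log L)^{O(1)}$ [KLP75]. ∎

In particular, the unrestricted variant matches *every* distinguishing formula by one that is at most as expensive.

### 3.4. Depth Prices

Depth prices have five coordinates of exponential range. Two of them can be saved, because $\min(c,y)$ is polynomial and $\max(x,z)$ is determined by the first conjunction.

**Theorem 3.7.** *There are $O^*(8^n)$ minimal depth prices. They can be computed in time $O^*(8^n)$, and with witnesses in time $O^*(16^n)$.*

*Proof.* Fix bounds $x,y,z$, possibly infinite. Let $D_{c,\nu}(p,Q)$ be the least modal depth of a distinguishing formula within $c,x,y,z,\nu$. Let $C_{c,\nu}(p,Q)$ now be the least such depth for conjunctions.

*Computing a layer.* The case $c=0$ of $C$ is as before. For $c\ge1$ and fixed $p$, let $N(q)$ be the smaller of the following two values:

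- $D_{c-1,\nu}(p,\{q\})$, counted as $\infty$ if it exceeds $\min(x,y)$;
- $D_{c-1,\nu-1}(q,\{p\})$, counted as $\infty$ if it exceeds $z$.

Put $E_0(Q)=\max_{q\in Q}N(q)$. A conjunction may have one positive conjunct of depth up to $x$. Its other conjuncts are subject to the two limits above, and their number is not charged. Hence
$$C_{c,\nu}(p,Q)=\min\Big\{E_0(Q),\ \min_{\substack{R\subseteq Q\\ D_{c-1,\nu}(p,R)\le x}}\max\{D_{c-1,\nu}(p,R),\,E_0(Q\setminus R)\}\Big\}.$$
As in Lemma 3.2, at most $n+1$ sets $R$ matter. The values $D_{c,\nu}$ follow from $C_{c,\nu}$ by shortest paths. So a layer takes time $O^*(2^n)$.

*Choosing the layers.* Let one of $x,z$ be $\infty$. Let the other one and $y$ range over $\{0,\dots,H\}$, and let $\nu\le n^2$. Let $c$ run up to $H$ if $y\le K$, and up to $K$ otherwise. These are $O^*(4^n)$ layers.

*Candidates.* By breadth-first search, find for each position $(p',Q')$ the least number $\ell$ of observation steps leading there from the input $(p,Q)$. For each layer and each reachable position with finite $\delta=C_{c,\nu}(p',Q')$, record
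$$(\ell+\delta,\ c,\ \min(x,\delta),\ y,\ \min(z,\delta),\ \nu).$$
This vector bounds the price of the stored conjunction prefixed by the $\ell$ observations. There are $O^*(8^n)$ candidates.

Conversely, let $e=(d,c,x,y,z,\nu)$ be minimal. Write a witness as a sequence of observations followed by a conjunction $\chi$. All conjuncts of the witness lie in $\chi$, so $d(\chi)=\max(x,z)$.

Take the bounds from $e$, but replace the larger of $x,z$ by $\infty$, choosing either one in case of a tie. By Lemma 2.7, this layer is computed. At the position of $\chi$ it has $\delta\le d(\chi)$, so the candidate is at most $e$. The minimal candidates are therefore the minimal prices, and we extract them as in Theorem 3.6.

A witness adds at most $H$ observation nodes in front of a stored conjunction. This gives time $O^*(16^n)$ for all witnesses. ∎

## 4. A System with Many Cheapest Formulas

We use the standard device of storing a binary counter in a set of states. A distinguishing formula must count down to zero twice, the second time below a negation. Larger decrements save depth but force a conjunction.

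### 4.1. The Construction

**Definition 4.1 (Counter system).** Let $m\ge5$ and $V=2^m$. The system has the following $n=m+9$ states:

- *controls* $r_*,r_0,r_1,r_2$;
- *bits* $\beta_0,\dots,\beta_m$;
- four further states $u,g,s,\mathbf 0$.

Controls and bits are called *regular*. A set $B$ of bits has value $\sum_{\beta_i\in B}2^i$.

The actions are $\mathsf t$, $\#$ and the *instructions* below. Each instruction belongs to one control.

| Instruction | Control transitions | Bit transitions |
|---|---|---|
| $\mathsf{in}$ | $r_*\to r_0,\beta_m$ | none |
| $\mathsf{dec}^0_{i,0}$ | $r_0\to r_0$ | decrement by 1 |
| $\mathsf{go}$ | $r_0\to r_1,g$ | $\beta_l\to\beta_l$ for $3\le l\le m-2$ |
| $\mathsf{dec}^1_{i,1}$ | $r_1\to r_1$ | decrement by 2 |
| $\mathsf{dec}^1_{i,3}$ | $r_1\to r_1,g$ | decrement by 8 |
| $\mathsf{out}$ | $r_1\to s$ | none |
| $\mathsf{dec}^2_{i,0}$ | $r_2\to r_2$ | decrement by 1 |
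| $\mathsf{dec}^2_{i,1}$ | $r_2\to r_2,g$ | decrement by 2 |
| $\mathsf{end}$ | $r_2\to\mathbf 0$ | none |

In $\mathsf{dec}^\rho_{i,j}$, the index $i$ ranges over $j\le i\le m$. Under this instruction, $\beta_i$ moves to $r_\rho,\beta_j,\dots,\beta_{i-1}$, and $\beta_l$ moves to itself for $l<j$ and for $l>i$. Instructions leading to $g$ are called *guarded*.

The remaining transitions are added in this order.

1. If $a\ne\#$ and a regular state has no $a$-transition so far, it gets a *default* $a$-transition to $u$.
2. The state $u$ gets an $a$-loop for every $a\ne\#$.
3. The state $u$ and all regular states get $\#$-transitions to $r_2$ and $\beta_m$, and an $\mathsf{out}$-transition to $s$.
4. The state $g$ gets the transitions of $u$, with the same targets, except for the $\mathsf t$-transition.
5. The state $s$ gets the transitions of $u$, with the same targets, and also $s\xrightarrow{\#}u$.

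The state $\mathbf 0$ has no transitions.

There are $O(m^2)$ transitions. If no bit of $B$ takes a default transition, then $\mathsf{dec}^\rho_{i,j}$ lowers the value by $2^j$ when $\beta_i\in B$, and leaves it unchanged otherwise. We also use three facts.

- **(A)** A formula of depth at most 1 has the same truth value at $u$ and at all regular states, since all of them enable every action.
- **(B)** A negation-free formula true at a regular state is true at $u$. Indeed, the identity together with the pairs $(q,u)$ for $q\ne s$ is a simulation. The state $u$ copies the transitions of item 3 and answers all other transitions of regular states by a loop.
- **(C)** An observation true at $u$ is true at $s$. It is also true at $g$, unless its action is $\mathsf t$.

### 4.2. What Every Distinguishing Formula Must Pay

Call a formula *narrow* if $\nu\le1$ and each conjunction has at most one positive conjunct of depth greater than 1. This includes all formulas with $\nu\le1$ and $k\le1$, and all with $\nu\le1$ and $y\le1$. In both pricings, the negations of a narrow formula occur only as conjuncts.

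Put $v_*=V/2-8$.

**Lemma 4.2.** *Every narrow formula distinguishing $u$ from $r_*$ satisfies*
$$d+3c+2z\ \ge\ 4V-v_*/2+18,\tag{3}$$
$$d+\max(x,z)+6c+4z\ \ge\ 7V+34.\tag{4}$$
*If equality holds in either, the formula starts with more than $V/2$ consecutive observations.*

*Proof.* We walk down the syntax tree. The current subformula $\psi$ is not a negation. It is true at $u$ and false on a set $Q=\{r\}\cup B$, where $r$ is a control and $B$ is a set of bits. Initially $Q=\{r_*\}$.

**Case $\psi$ is a conjunction.** Each state of $Q$ falsifies some conjunct, and that conjunct is true at $u$. By (A), it has depth greater than 1. By (B) and $\nu\le1$, it is not negative. So all states of $Q$ falsify the unique positive conjunct of depth greater than 1. We move there.

**Case $\psi=\langle a\rangle\psi'$.** The formula $\psi'$ is false on $Qa$ and true at some $a$-successor of $u$. Every successor of $u$ other than $u$ itself is shared with $r$ and thus lies in $Qa$. Hence $a\ne\#$, the formula $\psi'$ is true at $u$, and $u\notin Qa$. It follows that $a$ is an instruction of $r$ and that no bit of $B$ takes a default transition. Unless $a$ is $\mathsf{out}$ or $\mathsf{end}$, we continue with $\psi'$ and the regular states of $Qa$.

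Three kinds of instructions need a closer look.

- *After a guarded instruction*, $\psi'$ is false at $g$. If it were an observation, its action would be an instruction by the second case, and (C) would make it true at $g$. So $\psi'$ is a nonempty conjunction.
- *The instruction $\mathsf{out}$* requires $B=\emptyset$, and $\psi'$ is false at $s$. Descend through conjuncts false at $s$ until reaching a formula that is not a conjunction. By (C) it is a negation $\neg\chi$, so we have passed at least one conjunction. The negation-free formula $\chi$ is true at $s$ and false at $u$. Descend through conjuncts false at $u$ to an observation. It must use $s\xrightarrow{\#}u$, the only transition of $s$ that $u$ lacks. So it is $\langle\#\rangle\chi'$, where $\chi'$ is true at $u$ and false on $\{r_2,\beta_m\}$. Resume the walk there.
- *The instruction $\mathsf{end}$* requires $B=\emptyset$, and $\psi'$ is false at $\mathbf 0$. So $\psi'$ has depth at least 1. The walk stops.

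The formula is finite, so the walk passes $\mathsf{in}$, $\mathsf{go}$, $\mathsf{out}$ and $\mathsf{end}$, in this order.

Let $n_\rho$ count its decrement instructions at $r_\rho$. Let $c_1$ and $c_2$ count the guarded decrements at $r_1$ and $r_2$. Let $v$ be the counter value at $\mathsf{go}$. Only the bits $\beta_3,\dots,\beta_{m-2}$ may be present then, so $v\le v_*$. The counter gives
$$n_0\ge V-v,\qquad 2n_1+6c_1\ge v,\qquad n_2+c_2\ge V.\tag{5}$$
Counting operators along the walk gives
$$d\ge n_0+n_1+n_2+6,\qquad \max(x,z)\ge n_1+n_2+4,\qquad z\ge n_2+3,\qquad c\ge c_1+c_2+2.\tag{6}$$
The second bound comes from the conjunction after $\mathsf{go}$. The two extra conjunctions in the last bound follow $\mathsf{go}$ and $\mathsf{out}$.

Combining (5) and (6), we obtain
$$d+3c+2z\ \ge\ n_0+(n_1+3c_1)+3(n_2+c_2)+18\ \ge\ 4V-v/2+18,$$
$$d+\max(x,z)+6c+4z\ \ge\ n_0+(2n_1+6c_1)+6(n_2+c_2)+34\ \ge\ 7V+34.$$
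This proves (3) and (4).

Equality in either forces $c=c_1+c_2+2$. Then the walk meets no conjunction before $\mathsf{go}$, so the formula starts with $n_0+2>V/2$ observations. ∎

### 4.3. Counting Prices and Witnesses

**Theorem 4.3.** *For distinguishing $u$ from $r_*$, the following hold, where $V=2^{n-9}$.*

1. *In both variants there are at least $V^2/32$ minimal counting prices. Every formula graph with witnesses for all of them has at least $V^3/64$ nodes.*
2. *There are at least $V^3/1024$ minimal depth prices. Every formula graph with witnesses for all of them has at least $V^4/2048$ nodes.*

*Proof.* Choose integers $v\in\{0,8,\dots,v_*\}$, $0\le c_1\le v/8$ and $0\le c_2\le V/2$. Define a formula $\varphi(v,c_1,c_2)$ by the following sequence of operators.

1. Observe $\mathsf{in}$, then $V-v$ decrements by 1, then $\mathsf{go}$.
2. Observe $c_1$ decrements by 8, then $(v-8c_1)/2$ decrements by 2, then $\mathsf{out}$.
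3. Enclose the rest in $\bigwedge\{\neg\langle\#\rangle\,\cdots\}$.
4. Observe $c_2$ decrements by 2, then $V-2c_2$ decrements by 1, and finish with $\langle\mathsf{end}\rangle\langle\mathsf t\rangle\mathsf T$.

Each decrement belongs to the current control and takes $i$ to be the index of the lowest bit present. The counter is then a positive multiple of $2^j$, so $i\ge j$ and no default transition occurs. After every guarded instruction, enclose the rest in $\bigwedge\{\langle\mathsf t\rangle\mathsf T,\ \cdots\}$. The flat conjunct is true at $u$ and false at $g$.

Following the successor sets shows that this formula distinguishes $u$ from $r_*$. It belongs to the restricted variant and has $k=1$, $b=2$, $y=1$ and $\nu=1$. It attains equality throughout (5) and (6). In particular,
$$z=V-c_2+3,\qquad c=c_1+c_2+2,\qquad x=z+v/2-3c_1+1>z.$$
Thus $(c,z)$ determines $(c_1,c_2)$, and $(c,x,z)$ determines $(v,c_1,c_2)$.

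(1) Take $v=v_*$. This gives $(V/16)(V/2+1)\ge V^2/32$ formulas, each attaining equality in (3). Below the price of each one, choose a minimal price. Every witness of that minimal price is narrow, so by (3) it has the same $d$, $c$ and $z$. The chosen minimal prices are therefore distinct.

By Lemma 4.2, each such witness starts with more than $V/2$ observations. Removing $0,\dots,V/2-1$ of them yields $V/2$ subformulas with different depths and unchanged $(c,z)$. Different chosen prices have different $(c,z)$. So these subformulas are all distinct, and each needs its own node.

(2) Take all triples $(v,c_1,c_2)$. Their number is at least
$$\tfrac12(V/16)^2\cdot(V/2)=V^3/1024,$$
and each formula attains equality in (4). A minimal price below one of them has only narrow witnesses, so it has the same $d$, $c$, $z$ and $\max(x,z)$. Since $x>z$, it also has the same $x$. These minimal prices are distinct.

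Removing leading observations preserves $(c,x,z)$. As in (1), each price thus contributes $V/2$ nodes of its own. ∎

This completes the proof of Theorem 2.4.

## 5. Deciding a Single Budget

Trace and failure equivalence are PSPACE-complete [KS90]. The lattice of counting prices contains harder notions.

**Theorem 5.1.** *Deciding whether a formula of counting price at most $(\infty,\infty,2,2,0,0)$ distinguishes two given states is EXPTIME-complete.*

*Proof.* Membership follows from Theorem 3.6.

For hardness, we reduce from non-universality of nondeterministic top-down automata on finite binary trees, which is EXPTIME-complete ([Sei90]; see also [TATA]). The automaton has an initial state $q_I$, rules $(q,f,q_1,q_2)$ for binary symbols $f$, and rules $(q,f)$ for leaf symbols $f$. We assume there is at least one leaf symbol.

The transition system has actions $L_f$ and $R_f$ for each symbol $f$. Its states are the binary rules and four states $u,g_L,g_R,\tau_0$. Define
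$$S(q,f)=\begin{cases}\{g_L,g_R\}\cup\{\text{rules }(q,f,\cdot,\cdot)\}&\text{if $f$ is binary},\\ \{u\}&\text{if $(q,f)$ is a leaf rule},\\ \emptyset&\text{otherwise.}\end{cases}$$
For every symbol $f$, the transitions are as follows.

- The state $u$ loops on $L_f$ and $R_f$.
- We have $g_L\xrightarrow{R_f}u$ and $g_R\xrightarrow{L_f}u$.
- A rule with children $q_1,q_2$ has $L_f$-successors $S(q_1,f)$ and $R_f$-successors $S(q_2,f)$.
- The state $\tau_0$ has $L_f$-successors $S(q_I,f)$ and the $R_f$-successor $u$.

Formulas within the budget are negation-free, so they are all true at $u$. For a set $X$ of automaton states, write $S(X,f)=\bigcup_{q\in X}S(q,f)$.

We claim that *some formula within the budget is false on all of $S(X,f)$ if and only if some tree with root $f$ is accepted from no state of $X$.* This is immediate if $X$ is empty or $f$ is a leaf symbol. Assume that neither is the case, so $g_L,g_R\in S(X,f)$.

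*From trees to formulas.* We use induction on the tree $f(t_1,t_2)$. Let $f_i$ be the root of $t_i$, and let $X_i$ be the set of states that do not accept $t_i$. The induction hypothesis gives $\varphi_i$ false on $S(X_i,f_i)$. The formula
$$\textstyle\bigwedge\{\langle L_{f_1}\rangle\varphi_1,\ \langle R_{f_2}\rangle\varphi_2\}\tag{7}$$
is false at $g_L$ and $g_R$. It is also false at every rule $(q,f,q_1,q_2)$ with $q\in X$, because $q_1\in X_1$ or $q_2\in X_2$.

*From formulas to trees.* We use induction on the formula. All $R$-observations within the budget hold at $g_L$, and all $L$-observations hold at $g_R$. A formula false at both must therefore have the form (7).

Let $X_i$ consist of the states $q$ for which $\varphi_i$ is false on $S(q,f_i)$. By induction, some tree $t_i$ with root $f_i$ is accepted from no state of $X_i$. Every rule $(q,f,q_1,q_2)$ with $q\in X$ falsifies a conjunct, so $q_1\in X_1$ or $q_2\in X_2$. Hence no state of $X$ accepts $f(t_1,t_2)$. This proves the claim.

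Finally, a formula within the budget that is false at $\tau_0$ is, or has as a conjunct, an observation $\langle L_f\rangle\varphi$ with $\varphi$ false on $S(q_I,f)$. Conversely, every such observation is false at $\tau_0$. By the claim, $u$ can be distinguished from $\tau_0$ within the budget exactly if the automaton is not universal. ∎

## 6. Related Work and Alternatives

**Spectroscopy algorithms.** The problem, the counting prices, and the positions and moves behind our attacks are due to Bisping, Jansen, and Nestmann [BJN22]. The depth prices, and the treatment of a conjunction as one set plus singletons, are due to Bisping [Bis23].

The latter paper bounds the time for its full game by $2^{O(n2^n)}$, and decides the named notions of the spectrum in time $2^{O(n)}$ through a reduced game. The solver of Lemke and Bisping [LB25] is polynomial in the game size for fixed dimension, which makes the full game single-exponential as well. We know of no earlier optimal base, and of no earlier exponential lower bound on the number of minimal prices.

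Our bounds concern the complete set of minimal prices. We do not claim a faster test for the named notions alone.

**Distinguishing formulas.** Cleaveland [Cle91] constructs distinguishing formulas for bisimilarity, using shared subformulas to keep them small. Martens and Groote [MG23] show that minimizing formula size is NP-hard, while observation depth and negation depth can be minimized efficiently. The trade-offs in Section 4 appear once branching is limited too.

**Alternatives.** Equation (1) is a min–max subset convolution, which Stoian [Sto24] computes in time $O^*(2^{3n/2})$. Using his algorithm in all layers, without Lemma 3.4, would give $O^*(2^{7n/2})$, a base of about 11.3. Compression is what brings the base down to 8.

## 7. Conclusion

We have determined the worst-case cost of the cheapest distinction problem up to polynomial factors. It is $8^n$ for counting prices, with or without the restriction on negations. For depth prices it is $8^n$ without witnesses and $16^n$ with them.

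One entry of Theorem 2.4 is not tight. If only the counting prices are requested, the output has size $O^*(4^n)$, but our algorithm still takes time $O^*(8^n)$. We do not know the optimal base for that task. It would also be interesting to find the corresponding bounds for the spectrum with silent steps [BJ24].
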